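# The Exact Order of the Escape Time of a Linear Dynamical System over a Compact Semialgebraic Set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that every orbit of a rational $n\times n$ matrix leaves a compact set defined by integer polynomials of degree $d$ and bitsize $\tau$. We show that the worst-case number of iterations needed is
$$2^{\Theta\left((\tau+d)\,d^{\lfloor n^2/4\rfloor+n}\right)}$$
for every $n\ge4$, with implied constants that depend only on $n$ and the bitsize of the matrix. When that bitsize is also at most $\tau$, the bound $2^{(d\tau)^{n^{O(1)}}}$ of D'Costa, Lefaucheux, Neumann, Ouaknine and Worrell improves to $2^{(2d\tau)^{n^{2+o(1)}}}$. The exponent $2$ is optimal, even for finite unions of polytopes. We also determine the exponent of $d$ for each fixed diagonalisable matrix that has an eigenvalue of modulus one and infinite order.

## 1 Introduction

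A set $K\subseteq\mathbb R^n$ is an *escape set* for $A\in\mathbb Q^{n\times n}$ if it contains no whole orbit $x,Ax,A^2x,\dots$. If $K$ is also compact, there is a least integer $T(A,K)$ such that each $x\in K$ satisfies $A^tx\notin K$ for some $t\le T(A,K)$. This *escape time* is the worst-case running time of the loop "while $x\in K$ do $x:=Ax$".

Neumann, Ouaknine and Worrell [19] proved that one can decide whether a compact semialgebraic set is an escape set, and the complexity of this question was identified in [8]. Escape times of convex polytopes were bounded in [10]. For general compact semialgebraic sets, the best bounds we know of are due to D'Costa, Lefaucheux, Neumann, Ouaknine and Worrell [9].

As in [9], a set has *complexity at most* $(n,d,\tau)$ if it is a Boolean combination of sign conditions on integer polynomials in $n$ variables, of degree at most $d$, with coefficients of bitsize at most $\tau$. The number of polynomials is unrestricted. An integer has bitsize at most $\tau$ if its absolute value is less than $2^\tau$, and a fraction does if its numerator and denominator do. The main theorem of [9] states that
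$$T(A,K)\le 2^{(d\tau)^{n^{O(1)}}}$$
when the entries of $A$ also have bitsize at most $\tau$. The examples given there have escape time $2^{\tau d^{\,n-O(1)}}$. So the top exponent was known to lie between $n-O(1)$ and an unspecified polynomial in $n$.

We determine this exponent. Let $T(n,d,\tau,\sigma)$ be the largest value of $T(A,K)$, where $A$ has entries of bitsize at most $\sigma$ and $K$ is a compact escape set of complexity at most $(n,d,\tau)$. Write $\log$ for the binary logarithm, and put
$$\kappa(n)=\lfloor n^2/4\rfloor+n .$$

**Theorem 1.** *There is an absolute constant $C$ with the following properties.*

*(a) For all $n\ge2$ and $d,\tau,\sigma\ge1$,*
$$\log T(n,d,\tau,\sigma)\le 2^{Cn^2\log^3n}\,\sigma^{n^2/4+Cn}\cdot(\tau+d)\,d^{\kappa(n)} .$$

*(b) For all $n\ge4$, $d\ge1$, $\tau\ge5$ and $\sigma\ge C\log n$,*
$$\log T(n,d,\tau,\sigma)\ge\max\left\{2^{-Cn^2}(\tau+d)\,d^{\kappa(n)},\ \ (\tau-1)(2d)^{n^2/14}\right\}.$$

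Thus, for fixed $n$ and $\sigma$ as in (b), $\log T$ is determined up to a constant factor, simultaneously in $d$ and $\tau$. In particular it is linear in the bitsize of $K$. Setting $\sigma=\tau$ replaces the exponent $n^{O(1)}$ of [9] by $O(n^2\log^3n)$, and (b) rules out any exponent $o(n^2)$. For $n=2,3$ the first lower bound also holds if $\tau\ge d\ge2$ (Example 15).

The exponent of $d$ can be read off from the spectrum. Let $k$ be the number of eigenvalues of $A$ of modulus one, counted with multiplicity. Let $r$ be the rank of the multiplicative group they generate, and put
$$\kappa(A)=k+r(k-r).$$

**Theorem 2.** *(a) The bound of Theorem 1(a) holds for $T(A,K)$ with $\kappa(A)$ in place of $\kappa(n)$.*

*(b) Suppose that $r\ge1$ and that the eigenvalues of modulus one have only Jordan blocks of size one. Then there are $c_A,d_A>0$ such that, whenever $\tau\ge d\ge d_A$, some compact escape set $K$ of complexity at most $(n,d,\tau)$ satisfies $\log T(A,K)\ge c_A(\tau+d)d^{\kappa(A)}$.*

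We do not determine the best factor depending on $n$ and $\sigma$. For fixed $d$, a factor polylogarithmic in $n$ separates our bounds on $\log\log T$. The dependence on $\sigma$ is tied to a question about linear forms in logarithms (Remark 18).

**Proof Overview.** The eigenvalues of modulus one define an $r$-dimensional torus acting on a $k$-dimensional space $E$. Its orbits depend on $p=k-r$ parameters. The escape time is governed by the orbit whose largest opening in $K$ is smallest. This is a minimum over $p$ variables of a maximum over $r$ variables.

We show that eliminating $r$ variables costs a factor of order $d^r$ in both degree and bitsize. The inner maximum is therefore described by polynomials of degree about $d^{r+1}$ and bitsize about $(\tau+d)d^r$. Eliminating the $p$ outer variables costs a further factor $d^{(r+1)p}$, and $r+(r+1)p=\kappa(A)$. Baker's theorem converts the width of an opening into a time.

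Jordan blocks make the orbit drift along a polynomial curve. By counting sign changes we find a long interval during which one opening stays in place. The eigenvalues off the unit circle are treated last, and increase the time only polynomially.

For the lower bound we remove $p+1$ open holes from an invariant set. Avoiding one hole forces a conserved quantity to be at least the $d^{r+1}$-th power of the preceding one. Every hole uses the same $r$ rotating coordinates for this purpose, and this reuse produces the quadratic exponent.

**Main Contributions.** The use of orbit closures, and of Baker's theorem to make Kronecker's theorem quantitative, comes from [9]. The upper bound needs three further ingredients.

First, we measure an opening by comparing each defining polynomial with its mean square over the orbit. This avoids the additional quantifiers needed to express distance from $K$, and it applies to arbitrary Boolean descriptions.

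Second, we use an elimination bound with the exact exponent (Theorem 3). General quantifier elimination [4] gives $d^{O(r)}$, and the explicit Łojasiewicz exponent of [3] has twice the number of variables in its exponent. Our proof builds on the deformation methods of [4, 16], Canny's generalised characteristic polynomial [6], and a two-scale thickening in the style of Gabrielov and Vorobjov [15].

Third, we bound the lattice of multiplicative relations among the eigenvalues without a loss from the degree of the splitting field (Lemma 8). Deriving such bounds from lower bounds on heights is classical [18]. Combot has shown that the lattice is computable in polynomial time; see [5, §3.1.3].

In the lower bound, the simulation of universal quantifiers by independent rotations is taken from [8]. Reusing variables under a universal quantifier goes back to Fischer and Rabin [14] and to Davenport and Heintz [7].

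## 2 Mathematical Tools

Implied constants are absolute unless they carry a subscript.

Let $F\subset\mathbb R$ be a number field of degree $D$, with ring of integers $\mathcal O$. For a polynomial $P$ over $\mathcal O$, let $\|P\|$ be the maximum, over the embeddings $F\to\mathbb C$, of the sum of the absolute values of its coefficients. This norm is submultiplicative. The *size* of $P$ is $\log\|P\|$. A finite family of **nonzero** polynomials *covers* a set if every point of the set is a zero of some member.

**Theorem 3.** *Let $Z\subseteq\mathbb R^a\times\mathbb R^r$ be open, where $r\ge1$, and let $\pi(y,u)=y$. Suppose that $\partial Z$ is covered by polynomials in $\mathcal O[y,u]$ of size at most $h$, of degree at most $\delta_0$ in each $y_i$, and of degree at most $\delta_j$ in $u_j$, where all $\delta_j\ge1$. Put $\Delta=\delta_1\cdots\delta_r$. Then, with $N=(2r)^{O(r)}\Delta$, the set $\partial\pi(Z)$ is covered by polynomials in $\mathcal O[y]$ of degree at most $N\delta_0$ in each variable and of size at most $N(h+\log2\Delta)$.*

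*Proof.* See Appendix A. ∎

**Corollary 4.** *Let $\mathcal F_0,\mathcal F_+\subset\mathcal O[x_1,\dots,x_p]$ be finite, where $p\ge1$, and put*
$$X^+=\{x: f(x)>0\text{ for all }f\in\mathcal F_+\},\qquad X=\{x\in X^+: f(x)=0\text{ for all }f\in\mathcal F_0\}.$$
*Let $\psi:X^+\to\mathbb R$ be continuous, with graph covered by $\mathcal Q\subset\mathcal O[x,\eta]$. Suppose that all these polynomials have size at most $h$ and degree at most $\delta\ge1$ in each variable. If $\inf_X\psi>0$, then $\inf_X\psi\ge2^{-M}$, where*
$$M=D\,(2p)^{O(p)}\,\delta^p\,(h+\log2\delta).\tag{1}$$

*Proof.* See Appendix B. ∎

**Corollary 5.** *Let $K\subset\mathbb R^p$ be a compact Boolean combination of sign conditions, and let $f$ be a polynomial that is positive on $K$. Suppose that $f$ and the defining polynomials lie in $\mathcal O[x]$ and have degree at most $\delta$ and size at most $h$. Then $|x|\le2^M$ and $f(x)\ge2^{-M}$ on $K$, with $M$ of the form (1).*

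*Proof.* The set $K$ is a finite union of sets $X$ as in Corollary 4. Take $\psi=1/(1+|x|^2)$ and $\psi=f$. ∎

We write $\operatorname{ht}$ for the absolute logarithmic Weil height, in base two, and use its standard properties [20, Chapter 3]. A nonzero algebraic number $\alpha$ of degree at most $D$ has a denominator at most $2^{D\operatorname{ht}\alpha}$, and its conjugates have absolute values between $2^{-D\operatorname{ht}\alpha}$ and $2^{D\operatorname{ht}\alpha}$. Unless $\alpha$ is a root of unity, $\operatorname{ht}\alpha\ge c/D^2$ for an absolute $c>0$ [12]. The eigenvalues of a rational $n\times n$ matrix of bitsize $\sigma$ have height at most $n^{O(1)}\sigma$.

**Theorem 6** (Baker–Wüstholz [1]). *Let $\alpha_1,\dots,\alpha_m\neq0,1$ generate a number field of degree $D$. Suppose that the coefficients of the minimal integer polynomial of $\alpha_j$ are bounded by $A_j\ge e$. Let $b_1,\dots,b_m$ be integers bounded by $B\ge e$, and let $\mathcal L=\sum b_j\operatorname{Log}\alpha_j$, with principal logarithms. If $\mathcal L\ne0$, then*
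$$\ln|\mathcal L|>-(16mD)^{2(m+2)}\ln A_1\cdots\ln A_m\ln B .$$

Put $\mathbb T=\mathbb R/\mathbb Z$ and $\mathbf e(\theta)=\exp(2\pi i\theta)$. Distances on $\mathbb T^r$ are taken in the maximum norm.

**Theorem 7** (Erdős–Turán–Koksma; see [13, Theorem 1.21]). *Let $\theta_1,\dots,\theta_N\in\mathbb T^r$, and let $J\ge1$ be an integer. The proportion of these points in any box of $[0,1)^r$ differs from the volume of the box by at most*
$$\Big(\frac32\Big)^r\Big(\frac2{J+1}+\sum_{b\in\mathbb Z^r,\ 0<|b|_\infty\le J}\Big|\frac1N\sum_{t=1}^N\mathbf e(b\cdot\theta_t)\Big|\Big).$$

**Lemma 8.** *Let $A\in\mathbb Q^{n\times n}$ have bitsize at most $\sigma$, where $n\ge2$. Let $\lambda_1,\dots,\lambda_m$, with $m\le n$, be nonzero eigenvalues of $A$, possibly repeated, that generate a group of rank $r$. Put*
$$\mathcal R=\{c\in\mathbb Z^m:\lambda_1^{c_1}\cdots\lambda_m^{c_m}\text{ is a root of unity}\}.$$
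*Then the vector space $\mathcal R^\perp$ has a basis $w_1,\dots,w_r\in\mathbb Z^m$ with $\prod_i|w_i|_\infty\le2^{O(n\log^3n)}\sigma^r$.*

*Proof.* See Appendix C. ∎

## 3 Preliminaries

In Sections 3–7 we fix $n\ge2$, a matrix $A$ of bitsize at most $\sigma$, and a compact escape set $K$ of complexity at most $(n,d,\tau)$. We put $p=k-r$ and $\beta=n^n\sigma$.

### 3.1 Restricting to the eigenvalues of modulus one

Let $\Sigma$ be the splitting field of the characteristic polynomial of $A$, and let $F=\Sigma(i)\cap\mathbb R$. Both fields have degree at most $n!$. The number $\ell$ of roots of unity in $\Sigma$ is even and at most $2(n!)^2$.

Let $E\subseteq\mathbb R^n$ be the set of real points in the sum of the generalised eigenspaces for eigenvalues of modulus one. It has dimension $k$. Choose bases of the generalised eigenspaces by Cramer's rule. Let $e_1,\dots,e_m$ be the basis vectors whose eigenvalues $\lambda_1,\dots,\lambda_m$ have modulus one and positive imaginary part. Let $e'_1,\dots,e'_{k-2m}$ be those belonging to $\pm1$. We identify $E$ with $\mathbb C^m\times\mathbb R^{k-2m}=\mathbb R^k$ through
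$$(z,v)\mapsto\sum_j(z_je_j+\bar z_j\bar e_j)+\sum_jv_je'_j ,$$
and give $E$ the Euclidean norm of these coordinates.

The restriction $B$ of $A^\ell$ to $E$ factors as $B=SU=US$, where $U$ is unipotent and
$$S(z,v)=(\mu_1z_1,\dots,\mu_mz_m,v),\qquad\mu_j=\lambda_j^\ell .$$
Put
$$K_E=\{y\in E: A^jy\in K\text{ for }0\le j<\ell\},\qquad q(y)=|(U-I)y|^2 .$$
Then $K_E$ is a compact escape set for $B$. Write $T_E=T(B,K_E)$. If $k=0$, then $K_E$ is empty, because $0\notin K$, and so $T_E=0$. Up to and including Lemma 12 we assume $k\ge1$, which gives $p\ge1$.

The matrices $A^j$ for $j\le\ell$, the chosen bases, the spectral projections $\Pi_\lambda$ of $A$, and $S$ and $U$ all have entries in $\Sigma(i)$ of height $\beta^{O(1)}$. For powers of $A$ and of $A-\lambda I$ this follows by taking a common denominator. The others arise from these by a bounded number of products, inversions and determinants, each of which multiplies the height bound by $n^{O(1)}$.

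After clearing denominators, $K_E$ is therefore a Boolean combination of sign conditions on a finite set $\mathcal P\subset\mathcal O[y_1,\dots,y_k]$, of degree at most $d$ and size at most
$$h=\beta^{O(1)}(\tau+d).$$
We include the constant $1$ in $\mathcal P$. Distinct elements of $\mathcal O$ differ by at least $1$ in some embedding. By packing, at most $(2^{h+1}+1)^{2[F:\mathbb Q]}$ of them can occur as coefficients. Hence
$$\log|\mathcal P|\le\beta^{O(1)}(\tau+d)d^k.\tag{2}$$
By Corollary 5, $K_E$ lies in a ball about $0$ of radius $R\ge1$, where
$$\log R\le\beta^{O(1)}(\tau+d)d^k.\tag{3}$$

### 3.2 Parametrising the rotations

Order the eigenvalues so that $\lambda_1,\dots,\lambda_r$ are multiplicatively independent. Take $\mathcal R$ and $w_1,\dots,w_r$ from Lemma 8, and put
$$L_i=|w_i|_\infty,\qquad\Lambda=L_1\cdots L_r\le2^{O(n\log^3n)}\sigma^r.\tag{4}$$
Let $a_1,\dots,a_m\in\mathbb Z^r$ be the rows of the matrix with columns $w_i$. The rows $a_1,\dots,a_r$ are linearly independent, since a dependence would give a nonzero element of $\mathcal R$ supported on the first $r$ coordinates. Let $\mathbb T^r$ act isometrically on $E$ by
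$$g_\theta(z,v)=(\mathbf e(a_1\cdot\theta)z_1,\dots,\mathbf e(a_m\cdot\theta)z_m,v).$$

There is a $\theta_0$ with $S=g_{\theta_0}$. To see this, write $\mu_j=\mathbf e(\vartheta_j)$. By the choice of $\ell$, we have $c\cdot\vartheta\in\mathbb Z$ for all $c\in\mathcal R$. As $\mathcal R$ is a direct summand of $\mathbb Z^m$, we can change $\vartheta$ by an integer vector so that it lies in the real span of the $w_i$.

When $r=0$, the torus is a point, $S=I$ and $\Lambda=1$.

We call a quantity *controlled* if it is at most
$$\beta^{O(n)}\Lambda^{p+O(1)}(\tau+d)\,d^{\kappa(A)}.$$
The quantities in (2) and (3) are controlled. Our aim is to show that $\log T(A,K)$ is too.

## 4 A quantitative density bound for the rotations

**Lemma 9.** *For $0<\rho\le1/2$ there is an integer $N_\rho$, with $\log N_\rho\le\beta^{O(n)}\log(2\Lambda/\rho)$, that has the following property. For each $\theta\in\mathbb T^r$, any $N_\rho$ consecutive integers include a $t$ such that $t\theta_0$ is within $\rho$ of $\theta$.*

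*Proof.* We may assume $r\ge1$. Put $J=\lceil(8/\rho)^r\rceil$ and $\Delta=\det(a_1,\dots,a_r)$, so that $0<|\Delta|\le r!\Lambda$.

Let $b\in\mathbb Z^r$ with $0<|b|_\infty\le J$. Cramer's rule gives $\Delta b=\sum_{j\le r}c_ja_j$, with integers $|c_j|\le r!\Lambda J$ that are not all zero. Therefore
$$\mathbf e(\Delta b\cdot\theta_0)=\mu_1^{c_1}\cdots\mu_r^{c_r}\ne1.$$
The principal logarithm of this number is $\sum_jc_j\operatorname{Log}\mu_j+2c_0\operatorname{Log}(-1)$, for an integer $c_0$ with $|c_0|\le\sum_{j\ge1}|c_j|$.

The $\mu_j$ lie in $\Sigma$ and have height $\beta^{O(1)}$. Theorem 6, followed by division by $2\pi|\Delta|$, shows that $b\cdot\theta_0$ has distance at least $\varepsilon$ from $\mathbb Z$, where
$$\log(1/\varepsilon)\le\beta^{O(n)}\log(2\Lambda J).$$
Every sum of $\mathbf e(tb\cdot\theta_0)$ over consecutive $t$ thus has modulus at most $1/\varepsilon$.

Take $N_\rho=\lceil J(2J+1)^r/\varepsilon\rceil$. The error in Theorem 7 is then at most $3(3/2)^r/J<\rho^r$. A ball of radius $\rho$ contains a box of volume $\rho^r$, so it contains one of the points $t\theta_0$. ∎

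## 5 The recurrent behaviour

For $P\in\mathcal P$ and $y\in E$, the function $\theta\mapsto P(g_\theta y)$ is a trigonometric polynomial whose frequencies $\xi$ satisfy $|\xi_i|\le dL_i$. There are
$$W=\prod_i(2dL_i+1)\le(3d)^r\Lambda$$
such frequencies. Define
$$P^\sharp(y)=\int_{\mathbb T^r}P(g_\theta y)^2\,d\theta .$$
This function is invariant under the torus. It vanishes at $y$ exactly when $P$ vanishes on the torus orbit of $y$.

One obtains $P^\sharp$ by expanding $P^2$ in $z,\bar z,v$ and keeping the monomials of frequency zero. Hence $4^dP^\sharp$ is a polynomial over $\mathcal O$ of degree at most $2d$ and size at most $2h+4d$.

For $\eta\ge0$, call $\theta$ an *$\eta$-exit* for $y$ if
$$g_\theta y\notin K_E\qquad\text{and}\qquad P(g_\theta y)^2\ge\eta P^\sharp(y)\quad\text{for all }P\in\mathcal P .$$

**Lemma 10.** *If $\eta>0$ and $\theta$ is an $\eta$-exit for $y$, then every $\theta'$ within $\sqrt\eta/(8W^2)$ of $\theta$ is an $(\eta/4)$-exit for $y$.*

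*Proof.* By Parseval's identity and the Cauchy–Schwarz inequality, the moduli of the Fourier coefficients of $P(g_\theta y)$ sum to at most $\sqrt{WP^\sharp(y)}$. Since $\sum_i2dL_i\le W$,
$$|P(g_{\theta'}y)-P(g_\theta y)|\le4W^2\sqrt{P^\sharp(y)}\,|\theta'-\theta|\le\tfrac12\sqrt{\eta P^\sharp(y)} .$$
So each $P$ keeps its sign and at least half its absolute value. This includes the case $P^\sharp(y)=0$. The signs determine membership in $K_E$. ∎

The next lemma is the source of the exponent $\kappa(A)$.

**Lemma 11.** *There is $\eta\in(0,1]$, with $\log(1/\eta)$ controlled, such that every $y\in E$ with $q(y)\le\eta$ has an $\eta$-exit.*

*Proof.* Let $\phi(y)$ be the supremum of those $\eta$ for which $y$ has an $\eta$-exit, and put $\phi(y)=0$ if there are none. Since $1\in\mathcal P$, we have $\phi\le1$. It suffices to bound $\psi=\max(q,\phi)$ from below and to take for $\eta$ half of that bound.

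*Step 1: the infimum of $\psi$ is positive.* Suppose that $\psi(y_\nu)\to0$. We claim that, along a subsequence, there is a nonempty open set $\Theta\subseteq\mathbb T^r$ with $g_\theta y_\nu\notin K_E$ for all $\theta\in\Theta$ and all large $\nu$.

If the sequence is unbounded, take $\Theta=\mathbb T^r$. Otherwise we may assume $y_\nu\to y$, and then $q(y)=0$. So $B^ty=g_{t\theta_0}y$ for all $t$, and one of these points lies outside $K_E$. The claim follows because $K_E$ is closed.

Pass to a further subsequence on which $\{P:P^\sharp(y_\nu)>0\}$ is constant. For $P$ in this set, the functions $P(g_\theta y_\nu)/\sqrt{P^\sharp(y_\nu)}$ lie on the unit sphere of a finite-dimensional space of trigonometric polynomials. We may therefore assume that they converge uniformly to nonzero trigonometric polynomials. At some $\theta\in\Theta$ none of the limits vanishes. This gives $\liminf\phi(y_\nu)>0$, a contradiction.

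*Step 2: reduction to continuous functions of $p$ variables.* By Lemma 9 the powers of $S$ are dense among the $g_\theta$. So each $g_\theta$ commutes with $U$, and $\psi$ is invariant under the torus. As $a_1,\dots,a_r$ are independent, every torus orbit meets
$$V=\{\operatorname{Im}z_1=\dots=\operatorname{Im}z_r=0\}\cong\mathbb R^p.$$

For $\mathcal P_+\subseteq\mathcal P$ put
$$X^+=\{x\in V:P^\sharp(x)>0\text{ for }P\in\mathcal P_+\},\qquad X=\{x\in X^+:P^\sharp(x)=0\text{ for }P\notin\mathcal P_+\}.$$
The sets $X$ partition $V$. Fix a nonempty one, and note that $1\in\mathcal P_+$.

Let $K^+$ be the set defined by the formula for $K_E$ after each polynomial outside $\mathcal P_+$ has been replaced by $0$. On $X^+\times\mathbb T^r$ define
$$f(x,\theta)=\begin{cases}\min_{P\in\mathcal P_+}P(g_\theta x)^2/P^\sharp(x)&\text{if }g_\theta x\notin K^+,\\ 0&\text{otherwise.}\end{cases}$$
Membership in $K^+$ is locally constant wherever the displayed minimum is positive. Hence $f$ is continuous, and so is $\phi^+(x)=\max_\theta f(x,\theta)$. On $X$ we have $\phi^+=\phi$.

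*Step 3: eliminating the torus.* Parametrise a dense subset of $\mathbb T^r$ by $u\in\mathbb R^r$, through $\mathbf e(\theta_j(u))=(1+iu_j)/(1-iu_j)$. Put $w(u)=\prod_j(1+u_j^2)^{dL_j}$. For each frequency $\xi$ as above,
$$w(u)\,\mathbf e(\xi\cdot\theta(u))=\prod_j(1+iu_j)^{dL_j+\xi_j}(1-iu_j)^{dL_j-\xi_j}.$$
It follows that $\widehat P(x,u)=2^dw(u)P(g_{\theta(u)}x)$ is a polynomial over $\mathcal O$. It has degree at most $d$ in $x$, degree at most $2dL_j$ in $u_j$, and size at most $h+2d+2d\sum_jL_j$.

The set
$$Z=\{(x,\eta,u):x\in X^+,\ \eta<f(x,\theta(u))\}$$
is open. Its boundary is covered by $\eta$ and the polynomials
$$4^dP^\sharp(x),\qquad\widehat P(x,u)^2-\eta\,w(u)^2\,4^dP^\sharp(x)\qquad(P\in\mathcal P_+).$$
These are nonzero because $X^+\neq\emptyset$. They have degree at most $2d$ in each of $x_1,\dots,x_p,\eta$, degree at most $4dL_j$ in $u_j$, and size at most $(\beta\Lambda)^{O(1)}(\tau+d)$.

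The projection of $Z$ along $u$ is $\{(x,\eta):x\in X^+,\ \eta<\phi^+(x)\}$. Its boundary contains the graph of $\phi^+$. Apply Theorem 3, which is not needed if $r=0$, and add an integer multiple of $\eta-q(x)$ to the resulting family. The graph of $\max(q,\phi^+)$ is then covered by polynomials whose degree in each variable and whose size are at most, respectively,
$$\delta=\beta^{O(1)}\Lambda\,d^{r+1}\qquad\text{and}\qquad h'=(\beta\Lambda)^{O(1)}(\tau+d)\,d^r .$$

*Step 4: eliminating the remaining variables.* By Step 1, Corollary 4 applies to $\max(q,\phi^+)$. It gives
$$-\log\inf_X\psi\le\beta^{O(1)}\delta^p(h'+\log2\delta)\le\beta^{O(n)}\Lambda^{p+O(1)}(\tau+d)\,d^{(r+1)p+r}.$$
Finally, $(r+1)p+r=k+r(k-r)=\kappa(A)$. ∎

## 6 The non-recurrent behaviour

We first account for the drift caused by $U$.

**Lemma 12.** *The quantity $\log(T_E+1)$ is controlled.*

*Proof.* Take $\eta$ from Lemma 11, and put $\rho=1/\lceil16W^2/\sqrt\eta\rceil$. Let $\mathcal N\subset\mathbb T^r$ be the grid of mesh $\rho$, which has $\rho^{-r}$ points. Let $N$ be the least multiple of $k$ satisfying
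$$N\ge k^2(2k)^kR/\sqrt\eta\qquad\text{and}\qquad N\ge(4dk|\mathcal P|\rho^{-r}+1)(N_\rho+1).\tag{5}$$
By (2), (3) and Lemmas 9 and 11, $\log N$ is controlled. We show that $T_E\le N$. Suppose instead that $B^tx\in K_E$ for $t=0,\dots,N$.

The curve $y(t)=\sum_{j<k}\binom tj(U-I)^jx$ is polynomial of degree less than $k$, and equals $U^tx$ at integers $t\ge0$. Since $S$ is an isometry, $|y(jN/k)|\le R$ for $0\le j<k$. Lagrange interpolation at these nodes gives $|y'(t)|\le k^2(2k)^kR/N$ on $[0,2N]$. So for all real $t\in[0,N]$,
$$q(y(t))=|y(t+1)-y(t)|^2\le\eta .$$
By Lemmas 10 and 11, each such $y(t)$ has an $(\eta/4)$-exit in $\mathcal N$.

Whether a given $\theta\in\mathcal N$ is an $(\eta/4)$-exit for $y(t)$ depends only on the signs of
$$P(g_\theta y(t))\qquad\text{and}\qquad P(g_\theta y(t))^2-\tfrac\eta4P^\sharp(y(t))\qquad(P\in\mathcal P).$$
These are polynomials in $t$ of degree less than $2dk$. As $P$ and $\theta$ vary, those that are not identically zero have at most $4dk|\mathcal P|\rho^{-r}$ roots in total. By (5), some open interval $I\subseteq[0,N]$ of length $N_\rho+1$ contains none of these roots. Hence a single $\theta\in\mathcal N$ is an $(\eta/4)$-exit for all $y(t)$ with $t\in I$.

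Lemma 9 supplies an integer $t\in I$ with $t\theta_0$ within $\rho$ of $\theta$. By Lemma 10, $B^tx=g_{t\theta_0}y(t)\notin K_E$, a contradiction. ∎

We now restore the eigenvalues off the unit circle. Here $k=0$ is allowed.

**Lemma 13.** $\log(T(A,K)+1)\le O(\log(T_E+1))+\beta^{O(1)}\log(\tau+d)$.

*Proof.* Put $T'=\ell(T_E+1)$ and $K'=\{x:A^tx\in K\text{ for }0\le t<T'\}$. The set $K'$ is compact and disjoint from $E$. It is defined by integer polynomials of degree at most $d$ and size at most $\beta^{O(1)}T'(\tau+d)$.

The matrix $\Pi=\sum_{|\lambda|\ne1}\Pi_\lambda$ has entries in $F$ and kernel $E$. Apply Corollary 5 to $K$, and to $K'$ with an integer multiple of $|\Pi x|^2$. We obtain
$$|x|\le2^M\text{ on }K,\qquad|\Pi x|\ge2^{-M}\text{ on }K',\qquad M=\beta^{O(1)}T'(\tau+d)d^n .$$
If $|\lambda|\neq1$, then $\lambda\bar\lambda-1$ is a nonzero element of $\Sigma$ of height $\beta^{O(1)}$. So there is $\gamma=2^{-\beta^{O(1)}}$ such that each of these eigenvalues satisfies $|\lambda|\le2^{-\gamma}$ or $|\lambda|\ge2^\gamma$.

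Suppose that the orbit of $x$ stays in $K$ up to time $2t+T'$, where $t\ge n$. Then $A^tx\in K'$. For $|\lambda|<1$ and $|\lambda|>1$ respectively, we have
$$\Pi_\lambda A^tx=\sum_{j<n}\binom tj\lambda^{t-j}(A-\lambda I)^j\Pi_\lambda x,\qquad\Pi_\lambda A^tx=\sum_{j<n}\binom{-t}j\lambda^{-t-j}(A-\lambda I)^j\Pi_\lambda A^{2t}x .$$
Both $x$ and $A^{2t}x$ lie in $K$. Therefore
$$2^{-M}\le|\Pi A^tx|\le2^{M+\beta^{O(1)}}(2t)^n2^{-\gamma t}.$$
This fails for some $t\le2^{\beta^{O(1)}}M^2$. For that $t$ we get $T(A,K)\le2t+T'$. ∎

## 7 Proof of the upper bounds in Theorems 1 and 2

By Lemmas 12 and 13, $\log T(A,K)$ is controlled. From (4) and $\beta=n^n\sigma$ we get
$$\beta^{O(n)}\Lambda^{p+O(1)}\le2^{O(n^2\log^3n)}\sigma^{rp+O(n)}.$$
Since $r+p=k\le n$, we have $rp\le\lfloor n^2/4\rfloor$ and $\kappa(A)\le\kappa(n)$. This proves Theorems 2(a) and 1(a). ∎

## 8 Matching lower bounds on the escape time

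### 8.1 A chain of holes

Let $S$ be a linear isometry of a Euclidean space. The closure $G$ of its nonnegative powers is a compact group, which we equip with Haar probability measure. Let $x_1,\dots,x_p$ be $S$-invariant polynomials and let $y_1,\dots,y_r$ be linear forms, where $p,r\ge1$. Assume:

1. The set $K_0=\{0\le x_i\le1\text{ for all }i\}$ is compact, and $x=(x_i)$ maps it onto $[0,1]^p$.
2. For each $z\in K_0$ and random $g\in G$, the law of $y(gz)$, restricted to $(0,1)^r$, has a density with values in $(0,1]$.

Given positive integers $b,d_1,d_2$, put $\alpha_0=2^{-b}$ and $\alpha_i=x_i^{d_1}$. For $0\le i\le p$, let $H_i$ be the open set defined by
$$0<y_1<\alpha_i,\qquad0<y_{j+1}<y_j^{d_2}\quad(1\le j<r),\tag{6}$$
together with
$$x_{i+1}<y_r^{d_2}\quad\text{if }i<p,\qquad\qquad\gamma-y_r<y_r^{d_2}\quad\text{if }i=p.$$
Here $\gamma$ is the upper bound that (6) places on $y_r$. That is, $\gamma=y_{r-1}^{d_2}$ if $r\ge2$, and $\gamma=\alpha_p$ if $r=1$.

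**Lemma 14.** *The set $K=K_0\setminus(H_0\cup\dots\cup H_p)$ is a compact escape set for $S$, and*
$$\log T(S,K)\ge b\,d_1^{\,p}\,d_2^{\,r(p+1)}.$$

*Proof.* Let $z\in K_0$. The $x_i$ are constant on $Gz$, and by (2) the map $y$ takes every value in $(0,1)^r$ on $Gz$.

If $x_p(z)>0$, choose a solution of (6) for $i=p$ with $y_r$ just below $\gamma$. This gives a point of $Gz\cap H_p$. If $x_p(z)=0$, let $i$ be least with $x_{i+1}(z)=0$. Then $\alpha_i>0$, and any solution of (6) gives a point of $Gz\cap H_i$. The holes are open and the orbit of $z$ is dense in $Gz$, so the orbit leaves $K$.

By (1), there is $z\in K_0$ with $x_{i+1}=\alpha_i^{d_2^r}$ for $0\le i<p$. The inequalities (6) imply $y_r^{d_2}<\alpha_i^{d_2^r}$. So $Gz$ misses $H_0,\dots,H_{p-1}$.

Put
$$\omega=\alpha_p^{d_2^r}=2^{-b\,d_1^pd_2^{r(p+1)}}.$$
In $Gz\cap H_p$, fixing $y_1,\dots,y_{r-1}$ confines $y_r$ to an interval of length less than $\gamma^{d_2}\le\omega$. By (2), for each $t$ the event $S^tgz\in H_p$ has probability less than $\omega$. Hence some $g$ avoids these events for all $0\le t<1/\omega$, and $T(S,K)\ge1/\omega$. ∎

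### 8.2 The worst case in dimension $n$

Let $\pi_1,\pi_2,\dots$ be Gaussian primes above the successive rational primes that are $1$ modulo $4$. By unique factorisation, the numbers $\lambda_j=\pi_j/\bar\pi_j$ are multiplicatively independent. For $j\le n$, multiplication by $\lambda_j$ is a rational rotation of bitsize $O(\log n)$. By Kronecker's theorem, the powers of $(\lambda_1,\dots,\lambda_r)$ are dense in the product of $r$ circles. In this subsection we write $z_j=a_j+ib_j$.

**Example 15** (large coefficients). Let $n,d\ge2$ and $\tau\ge3$. Put $r=\lfloor n/2\rfloor$ and $p=n-r$. Let $A$ multiply $z_j$ by $\lambda_j$ for $j\le r$, and fix one further coordinate $v$ if $n$ is odd. Take $x_j=|z_j|^2-4$ and $y_j=b_j$ for $j\le r$, and $x_{r+1}=v$ if $n$ is odd.

Condition (1) is clear. Condition (2) holds because on an orbit closure the $b_j$ are independent, with densities $1/(\pi\sqrt{|z_j|^2-b_j^2})$, and $|z_j|\ge2$.

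With $b=\tau-1$, $d_1=1$ and $d_2=d$, the set of Lemma 14 has complexity at most $(n,d,\tau)$, and
$$\log T(A,K)\ge(\tau-1)d^{r(p+1)}\ge(\tau-1)d^{n^2/4}.\tag{7}$$
If $\tau\ge d$, we may instead take $d_1=\max(1,\lfloor d/3\rfloor)\ge d/5$. Indeed $x_i^{d_1}$ then has degree at most $d$ and coefficients at most $6^{d_1}<2^\tau$. As $p+r(p+1)=\kappa(n)$, we obtain
$$\log T(A,K)\ge5^{-n}(\tau-1)\,d^{\kappa(n)}.\tag{8}$$

When $\tau<d$, we need to simulate $d$-bit coefficients by bounded ones. On a quadric $sw=2y_1y_2$, a power of two can be traded for a monomial. We choose the last invariant so that its zero set is such a quadric.

**Example 16** (bounded coefficients). Let $n\ge4$, so that $r\ge2$. Write the map of Example 15 in the coordinates obtained by replacing $a_1,a_2,b_1,b_2$ with
$$s=a_1-a_2,\qquad w=a_1+a_2,\qquad y_1=(b_2-b_1)/2,\qquad y_2=b_1+b_2 .$$
Its matrix still has bitsize $O(\log n)$. Keep $y_j=b_j$ for $j\ge3$. Let $x_1,\dots,x_{p-1}$ be the polynomials $|z_j|^2-4$ for $2\le j\le r$, followed by $v$ if $n$ is odd. Put
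$$x_p=|z_1|^2-|z_2|^2=sw-2y_1y_2 .$$

Condition (1) holds, and on $K_0$ all coordinates are bounded by $5$ and all $|z_j|$ are at least $2$. The map $(b_j)\mapsto(y_j)$ preserves volume, and $y\in(0,1)^r$ implies $|b_j|<3/2$. So (2) holds too.

Take $b=d_1=d_2=\delta$. The only inequalities with large coefficients are $y_1<\alpha_i$. We replace each of them by conditions that are at least as strong on $K_0$.

*The holes with $i<p$.* Write $y_1<\alpha_i$ as $P>0$, where $P=1-2^\delta y_1$ or $P=4^\delta(x_i^\delta-y_1)$. This is an integer polynomial of degree and size $O(\delta)$. Substitute $2y_1y_2$ for $sw$ until no monomial is divisible by $sw$. The resulting coefficients are less than $2^N$ in absolute value, with $N=O(\delta)$. Expand them in binary, and replace each term
$$\pm\Big(\sum_{j<N}c_j2^j\Big)\mathfrak m\qquad\text{by}\qquad\pm\sum_{j<N}c_j(sw)^j(y_1y_2)^{N-j}\,\mathfrak m .$$
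Call the result $\widetilde P$. Distinct pairs $(j,\mathfrak m)$ give distinct monomials, because $sw\nmid\mathfrak m$. So $\widetilde P$ has coefficients in $\{0,\pm1\}$ and degree $O(\delta)$.

The difference $\widetilde P-(y_1y_2)^NP$ is a sum of monomial multiples of the binomials $(sw)^j-(2y_1y_2)^j$, each of which is divisible by $x_p$. The degrees involved are $O(\delta)$, and the absolute values of the coefficients sum to $2^{O(\delta)}$. Hence, for an integer $N'=O(\delta)$,
$$|\widetilde P-(y_1y_2)^NP|\le2^{N'}x_p\quad\text{on }K_0.$$
Define $H_i'$ by replacing $P>0$ with the two conditions $w>2$ and $\widetilde P>w^{N'}x_p$. Since $y_1,y_2>0$ in these holes, $H_i'\cap K_0\subseteq H_i$. Moreover $H_i'$ and $H_i$ agree on $K_0\cap\{x_p=0,\ w>2\}$.

*The last hole.* Define $H_p'\subseteq H_p$ by replacing $y_1<x_p^\delta$ with $0<s<x_p$ and $y_1<s^\delta$.

The compact set $K'=K_0\setminus\bigcup_iH_i'$ contains $K$. We check that it is still an escape set. As $r\ge2$, the vectors $y$ used in the proof of Lemma 14 can be taken arbitrarily close to $0$. Each is attained on the orbit closure at a point with $a_1,a_2>0$. As $y\to0$ along such points,
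$$w\to|z_1|+|z_2|\ge4,\qquad s\to x_p/(|z_1|+|z_2|).$$
So an orbit closure with $x_p>0$ meets $H_p'$, and one with $x_p=0$ meets some $H_i'$ with $i<p$.

After clearing the denominator $4$ of $x_1$, all coefficients in the description of $K'$ are at most $20$ in absolute value. Thus $K'$ has complexity at most $(n,C_0\delta,5)$ for an absolute constant $C_0$. For $d\ge C_0$, the choice $\delta=\lfloor d/C_0\rfloor$ gives
$$\log T(A,K')\ge\delta^{\kappa(n)+1}\ge2^{-O(n^2)}d^{\kappa(n)+1}.\tag{9}$$

**Example 17** (unions of polytopes). Let $n\ge4$ and $\tau\ge2$. Put $r=\lfloor n/4\rfloor$ and $p=n-2r$. Let $A$ rotate $z_1,\dots,z_r$ as before and fix $p$ coordinates $x_1,\dots,x_p$. Define $K_0$ by
$$|a_j|\le1,\qquad|b_j|\le1,\qquad|a_j|+|b_j|\ge1,\qquad0\le x_i\le1 .$$
Put $x_0=2^{1-\tau}$. For $0\le i\le p$, remove from $K_0$ the open set $H_i$ given by
$$a_1,\dots,a_r>0,\qquad0<b_1<x_i,\qquad0<b_{j+1}<1-a_j\quad(j<r),$$
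and, if $i<p$, by $x_{i+1}<1-a_r$. The remaining set $K$ has complexity at most $(n,1,\tau)$.

An orbit with some $|z_j|\ne1$ leaves $K_0$ when $z_j$ comes close to the real axis. Every other orbit enters a hole, by the case distinction in Lemma 14.

On the unit circle, $a_j,b_j>0$ implies $0<1-a_j\le b_j^2$. So the orbit closure with all $|z_j|=1$ and $x_{i+1}=x_i^{2^r}$ for $0\le i<p$ meets only $H_p$, and does so in a set of measure less than $x_p$. As in Lemma 14,
$$\log T(A,K)\ge(\tau-1)2^{rp}\ge(\tau-1)2^{n^2/14}.\tag{10}$$

*Proof of Theorem 1(b).* The second lower bound follows from (7) if $d\ge2$ and from (10) if $d=1$. For $d<\max(2,C_0)$ it implies the first, provided $C$ is large enough. For larger $d$, the first bound follows from (8) if $\tau\ge d$ and from (9) if $\tau<d$. ∎

### 8.3 A prescribed matrix

*Proof of Theorem 2(b).* In the coordinates of Section 3, $A$ acts on $E$ by the isometry $z_j\mapsto\lambda_jz_j$, $v_j\mapsto\pm v_j$. For $r<j\le m$, choose a relation $\lambda_j^{c_j}\prod_{i\le r}\lambda_i^{c_{ij}}=1$ with $c_j>0$. Consider the invariants
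$$|z_j|^2-4\ \ (j\le m),\qquad v_j^2\ \ (j\le k-2m),\qquad\operatorname{Im}\Big(z_j^{c_j}\prod_{i\le r}z_i^{c_{ij}}\Big)\ \ (r<j\le m),$$
where a negative power of $z_i$ is read as the corresponding positive power of $\bar z_i$. There are $k-r=p$ of them.

They satisfy (1): first choose the moduli and the $v_j$, and then the arguments of $z_{r+1},\dots,z_m$. The forms $y_j=\operatorname{Im}z_j$ for $j\le r$ satisfy (2), as in Example 15. Lemma 14 with $d_1=d_2=\delta$ gives a compact escape set $K\subset E$ with
$$\log T(A,K)\ge b\,\delta^{\kappa(A)}.$$

In the standard coordinates of $\mathbb R^n$, the set $K$ is defined by polynomials over $\mathcal O$ of degree $O_A(\delta)$ and size $O_A(b+\delta)$. Write each of them as $\sum_jP_j\omega_j$, where $(\omega_j)$ is a fixed integral basis of $\mathcal O$ and the $P_j$ are integer polynomials.

By Tarski's quantifier elimination, the sign of $\sum_j\xi_j\omega_j$, for real $\xi_j$, is determined by the signs of a fixed finite family of integer polynomials in the $\xi_j$. Substituting $\xi_j=P_j$ shows that $K$ has complexity at most $(n,O_A(\delta),O_A(b+\delta))$. Take $\delta=\lfloor cd\rfloor$ and $b=\lfloor c\tau\rfloor$, for a sufficiently small $c=c(A)>0$. ∎

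**Remark 18** (the bitsize of the matrix). Let $\lambda\in\mathbb Q(i)$ have modulus one, infinite order and bitsize $\sigma$. For a positive integer $N$, let $K=\{|z|=1,\ |z-1|\ge1/N\}$. Some $z$ on the circle satisfies $|\lambda^jz-1|\ge2/N$ for $0\le j<N$. Its orbit stays in $K$ for all $t\le1/|\lambda^N-1|$. So an estimate $\log T(2,2,\tau,\sigma)=O(\tau+\sigma)$ would imply
$$-\log|\lambda^N-1|=O(\sigma+\log N).$$
Theorem 6 gives the product $O(\sigma\log2N)$, and we know of no proof with the sum.

## A Proof of Theorem 3

We begin with a single nonnegative polynomial.

**Lemma 19.** *Let $g\in\mathcal O[y,u_1,\dots,u_r]$ be nonnegative at all real points, with degree at most $\delta_j\ge1$ in $u_j$. Suppose that $\mu(y)=\inf_ug(y,u)$ is positive on a dense set. Put $N_0=(5r^2)^r\delta_1\cdots\delta_r$. Then there is a nonzero $Q\in\mathcal O[y]$ that vanishes wherever $\mu$ does, with*
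$$\deg_{y_i}Q\le N_0\deg_{y_i}g,\qquad\|Q\|\le(2N_0\|g\|)^{N_0}.$$

*Proof.* Put $m_j=2r\delta_j$, and give $u^\alpha$ the weight $\sum_j\alpha_j/m_j$. The monomials of $g$ have weight at most $1/2$. Let $\mathcal M$ be the set of monomials in $u$ of weight at most $r+1$. Then $|\mathcal M|\le N_0$.

With new variables $\zeta$ and $X$, define for $u^\alpha\in\mathcal M$
$$f_\alpha=\begin{cases}\zeta u^\alpha+u^\alpha u_j^{1-m_j}\,\partial g/\partial u_j&\text{if }j\text{ is the least index with }\alpha_j\ge m_j,\\ u^\alpha(X-g)&\text{if there is no such index.}\end{cases}$$
In both cases only monomials from $\mathcal M$ occur. Let $\chi(y,X,\zeta)$ be the determinant of the square matrix of coefficients of the $f_\alpha$.

The variables $X$ and $\zeta$ occur only on the diagonal, one of them in each row, with coefficient $1$. So $\chi\ne0$. Expanding the determinant shows that $\chi$ satisfies the degree and norm bounds claimed for $Q$.

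Fix $y$ and $\zeta>0$, and let $u_\zeta$ minimise $g+\zeta\sum_ju_j^{m_j}/m_j$. All the $f_\alpha$ vanish at $u=u_\zeta$, $X=g(y,u_\zeta)$. Since $1\in\mathcal M$, the matrix has a nonzero kernel vector, and so $\chi(y,g(y,u_\zeta),\zeta)=0$. As $\zeta\to0$ we have $g(y,u_\zeta)\to\mu(y)$. Hence the lowest nonzero coefficient $\chi_0$ of $\chi$ with respect to $\zeta$ satisfies $\chi_0(y,\mu(y))=0$ for every $y$.

Write $\chi_0=X^c\chi_1$ with $X\nmid\chi_1$, and put $Q(y)=\chi_1(y,0)$. Suppose that $\mu(y)=0$, and choose $y_\nu\to y$ with $\mu(y_\nu)>0$. Then $\chi_1(y_\nu,\mu(y_\nu))=0$. The function $\mu$ is upper semicontinuous, so $\mu(y_\nu)\to0$. Therefore $Q(y)=0$. ∎

*Proof of Theorem 3.* Let $\mathcal P$ be the given covering family, with the constant $1$ added. Put
$$H(u)=\prod_j(1+u_j^{2\delta_j+2}),\qquad\phi_P=P^2/H .$$
For each $y$, we have $\phi_P(y,u)\to0$ as $|u|\to\infty$.

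*Construction of the polynomials.* Let $I\subseteq\mathcal P$ with $1\le|I|\le r+1$. Introduce variables $\varepsilon=(\varepsilon_P)_{P\in I}$, and put
$$f_P=P^2-\varepsilon_PH,\qquad g_I=\sum_{P\in I}f_P^2+\det\big(\nabla_uf_P\cdot\nabla_uf_{P'}\big)_{P,P'\in I}.$$
The polynomial $g_I$ is nonnegative. It vanishes exactly when $\phi_P=\varepsilon_P$ for all $P\in I$ and the gradients $\nabla_u\phi_P$, for $P\in I$, are linearly dependent.

If no $\varepsilon_P$ is zero, then $g_I\to\infty$ as $|u|\to\infty$. In that case $\inf_ug_I=0$ only if $\varepsilon$ is a critical value of $u\mapsto(\phi_P(y,u))_{P\in I}$. By Sard's theorem, $\inf_ug_I$ is positive on a dense set of pairs $(y,\varepsilon)$.

The degree of $g_I$ is at most $8(r+1)\delta_j$ in $u_j$ and at most $4(r+1)\delta_0$ in $y_i$. Its size is $O(r^2)(h+\log2\Delta)$. Lemma 19 gives a nonzero polynomial $Q_I(y,\varepsilon)$ that vanishes whenever $g_I(y,\varepsilon,\cdot)$ has a real zero. Its size and its degrees in the $y_i$ satisfy the bounds of the theorem.

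Let $Q_I^0$ be the nonzero homogeneous part of $Q_I$ of lowest degree in $\varepsilon$. Let $\mathcal Q\subset\mathcal O[y]$ consist of the nonzero coefficients of all the $Q_I^0$, viewed as polynomials in $\varepsilon$.

*The family $\mathcal Q$ covers the boundary.* Let $y^*\in\partial\pi(Z)$. As $\pi(Z)$ is open, $y^*\notin\pi(Z)$. Fix positive reals $c=(c_P)_{P\in\mathcal P}$, and for $t>0$ put
$$Z_t=\{(y,u)\in Z:\phi_P(y,u)\ge tc_P\text{ for all }P\in\mathcal P\}.$$
This set is closed, because some $\phi_P$ vanishes at each point of $\partial Z$. The condition for $P=1$ bounds $u$, so $\pi(Z_t)$ is closed too. As $t$ decreases to $0$, the sets $\pi(Z_t)$ increase. Their union is dense in $\pi(Z)$, since the members of $\mathcal P$ are nonzero.

For small $t$, let $y_t$ be a point of $\pi(Z_t)$ nearest to $y^*$. Then $y_t\to y^*$, and $y_t$ is not an interior point of $\pi(Z_t)$. Choose $(y_t,u)\in Z_t$, and consider the constraints that hold with equality there.

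Suppose that there are none, or that their $u$-gradients are independent. Then a small change of $u$ makes all constraints strict while staying in $Z$. This would make $y_t$ an interior point. So some set $I$ of at most $r+1$ of these constraints has dependent gradients, and $Q_I(y_t,tc_I)=0$, where $c_I=(c_P)_{P\in I}$.

Thus $\prod_IQ_I(y_t,tc_I)=0$ for all small $t$. Dividing by the appropriate power of $t$ and letting $t\to0$ gives $\prod_IQ_I^0(y^*,c_I)=0$. This holds for all positive $c$. Hence some $Q_I^0(y^*,\cdot)$ is the zero polynomial, and a member of $\mathcal Q$ vanishes at $y^*$. ∎

## B Proof of Corollary 4

We may assume $X\ne\emptyset$. Put $\eta^*=\inf_X\psi$. For $a,b>0$, let $X(a,b)\subseteq X^+$ be defined by
$$a|x|^2<1,\qquad f(x)>a\quad(f\in\mathcal F_+),\qquad f(x)^2<b\quad(f\in\mathcal F_0).$$
The set
$$Z=\{(\eta,a,b,x):a>0,\ b>0,\ x\in X(a,b),\ \psi(x)<\eta\}$$
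is open. Its boundary is covered by $\mathcal Q$ together with $a$, $b$, $a|x|^2-1$ and the polynomials $f-a$ and $f^2-b$. Let $\pi$ be the projection that forgets $x$. By Theorem 3, $\partial\pi(Z)$ is covered by polynomials $Q_1,\dots,Q_s\in\mathcal O[\eta,a,b]$ of size at most $(2p)^{O(p)}\delta^p(h+\log2\delta)$.

For small $a$, the sets $X(a,b)$ contain a common point of $X$ and lie in a compact subset of $X^+$ that does not depend on $b$. So $\eta(a,b)=\inf_{X(a,b)}\psi$ is finite, and $(\eta(a,b),a,b)\in\partial\pi(Z)$.

As $b$ decreases to $0$, the value $\eta(a,b)$ increases to a finite limit $\eta(a)$. By compactness, $\eta(a)\ge\eta^*$. On the other hand, for each $x\in X$ we have $\eta(a)\le\psi(x)$ once $a$ is small enough. Hence $\eta(a)\to\eta^*$ as $a\to0$.

From each $Q_j$ take the lowest nonzero coefficient with respect to $b$, and then the lowest nonzero coefficient of the result with respect to $a$. These operations are multiplicative and do not increase the norm. Taking the two limits in turn in the identity $\prod_jQ_j(\eta(a,b),a,b)=0$ shows that $\eta^*$ is a root of one of the resulting nonzero polynomials $Q\in\mathcal O[\eta]$.

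The lowest nonzero coefficient $c$ of $Q$ is an algebraic integer, so $|c|\ge\|Q\|^{1-D}$. If $0<\eta^*\le1$, then $Q(\eta^*)=0$ gives $|c|\le\eta^*\|Q\|$. Therefore $\eta^*\ge\|Q\|^{-D}$. ∎

## C Proof of Lemma 8

We use four known facts.

- **Maróti** [17, Theorem 1.1]. A primitive permutation group of degree $\nu\ge2$ either has order $\nu^{O(\log\nu)}$, or lies between $A_m^s$ and $S_m\wr S_s$, where $\nu=\binom mj^s$ for some $j$. This rests on the classification of finite simple groups.
- **Subgroups of small index** [11, Theorem 5.2A]. If $m\ge10$ and $1\le b\le m/4$, then a subgroup of $A_m$ of index less than $\binom mb$ contains the pointwise stabiliser of a set of fewer than $b$ points.
- **Transference** ([2], combined with John's ellipsoid theorem). Suppose that all nonzero vectors of a lattice of rank $s$ in a normed space have norm at least $\varepsilon$. Then there are $s$ independent homomorphisms $f$ from the lattice to $\mathbb Z$ with $|f(v)|\le s^{3/2}\|v\|/\varepsilon$.
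- **Minkowski's second theorem.** A Euclidean lattice of rank $r$ and covolume $V$ contains $r$ independent vectors whose lengths have product at most $r^{r/2}V$.

**Lemma 20.** *Let $H$ be a transitive permutation group of degree at most $n$, where $n\ge2$. Altogether, only $O(\log^2n)$ primes divide the indices of those subgroups of $H$ that have index at most $n^2$.*

*Proof.* For a composition series $(H_j)$ and a subgroup $U$,
$$[H:U]=\prod_j[H_j:(U\cap H_j)H_{j-1}].$$
So it suffices to count the primes dividing indices at most $n^2$ in the composition factors of $H$.

There are primitive groups, whose degrees have product at most $n$, among whose composition factors all those of $H$ occur. To see this, take a system of minimal blocks of size greater than one. A block stabiliser induces a primitive group on its block. Filter the kernel of the action on the blocks by fixing the blocks pointwise, one at a time. Each successive quotient is isomorphic to a subnormal subgroup of that primitive group. Now apply induction to the action on the blocks.

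Put $b=\lfloor2\log n\rfloor+3$, and set aside the primes below $4b$. Consider one of the primitive groups, of degree $\nu$. In Maróti's first case, its order has $O(\log^2\nu)$ prime divisors.

In the second case $m\le\nu$ and $s\le\log\nu$. The quotient by $A_m^s$ has order dividing $2^ss!$, and contributes no further primes. Neither does $A_m$ if $m<4b$. If $m\ge4b$, then $n^2<2^b\le\binom mb$. Every subgroup index at most $n^2$ in $A_m$ then divides the number $m(m-1)\cdots(m-b+1)\le\nu^b$.

So each primitive group contributes $O(\log n\log\nu)$ primes. The numbers $\log\nu$ sum to at most $\log n$. ∎

*Proof of Lemma 8.* We may assume $r\ge1$. Let $\Omega$ be the set of all nonzero eigenvalues of $A$, let $\Gamma$ be the group they generate, and let $\mathcal G$ be the Galois group of the splitting field $\Sigma$. Regard $\mathcal W=\operatorname{Hom}(\Gamma,\mathbb Q)$ as a subspace of $\mathbb Q^\Omega$.

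The space $\mathcal W$ is stable under $\mathcal G$, so the orthogonal projection onto it commutes with $\mathcal G$. The projection of the coordinate vector of $\omega\in\Omega$ is therefore fixed by the stabiliser $\mathcal G_\omega$. Hence $\mathcal W$ is spanned by vectors each of which is fixed by some $\mathcal G_\omega$. This lets us work in the fields $\mathbb Q(\omega)$, which have degree at most $n$.

*Small spanning vectors.* Fix $\omega$. For $\lambda\in\Omega$, let $n_{\omega\lambda}\le n$ be the length of its $\mathcal G_\omega$-orbit, and let $\pi_\lambda\in\mathbb Q(\omega)$ be the product of that orbit. Let $\Gamma_\omega\subseteq\Gamma$ be the group generated by the $\pi_\lambda$.

Modulo torsion, $\Gamma_\omega$ is a lattice of rank at most $n$. The height extends to a seminorm on its real span. This seminorm is at least $c/n^2$ at nonzero lattice points, so it is a norm. By transference, $\operatorname{Hom}(\Gamma_\omega,\mathbb Q)$ is spanned by integer-valued homomorphisms $f$ with $|f|\le n^{O(1)}\operatorname{ht}$.

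Let $\mathrm N$ be the field norm from $\Sigma$ to $\mathbb Q(\omega)$. It maps $\Gamma$ into $\Gamma_\omega$. For $f$ as above, the homomorphism $\bar f=(f\circ\mathrm N)/|\mathcal G_\omega|$ lies in $\mathcal W$ and satisfies
$$\bar f(\lambda)=\frac{f(\pi_\lambda)}{n_{\omega\lambda}}\in\frac1{n_{\omega\lambda}}\mathbb Z,\qquad|\bar f(\lambda)|\le n^{O(1)}\operatorname{ht}\lambda\le n^{O(1)}\sigma.\tag{11}$$
Every $w\in\mathcal W$ fixed by $\mathcal G_\omega$ equals $(w\circ\mathrm N)/|\mathcal G_\omega|$, so it is a linear combination of these $\bar f$. As $\omega$ varies, the vectors in (11) therefore span $\mathcal W$.

*Denominators.* Fix $\lambda$, and let $H$ be the transitive group induced by $\mathcal G$ on the conjugates of $\lambda$. The image $U$ of $\mathcal G_\omega$ in $H$ has index at most $n$. So $n_{\omega\lambda}=[U:U_\lambda]$ divides $[H:U_\lambda]$, which is at most $n^2$.

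By Lemma 20, the number $\ell_\lambda=\operatorname{lcm}_\omega n_{\omega\lambda}$ has $O(\log^2n)$ prime divisors. Each prime power dividing it is at most $n$. Hence $\ell_\lambda\le2^{O(\log^3n)}$.

*The covolume.* Evaluation at $\lambda_1,\dots,\lambda_m$ maps $\mathcal W$ onto $\mathcal R^\perp$, since homomorphisms to $\mathbb Q$ extend from subgroups. Choose $r$ vectors from (11) whose images form a basis.

The exterior product of these images has length at most $(n^{O(1)}\sigma)^r$. It becomes a nonzero integer vector after multiplication by $\prod_{j\le m}\ell_{\lambda_j}$. The covolume of $\mathcal R^\perp\cap\mathbb Z^m$ is the length of the primitive integer vector on the same line. It is therefore at most $2^{O(n\log^3n)}\sigma^r$, and Minkowski's second theorem supplies $w_1,\dots,w_r$. ∎
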